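\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{quoted}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\def\C{\mathbf C}\def\Ch{\widehat{\mathbf C}}\def\HH{\mathbf H}\def\cA{\mathcal A}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}\def\Log{\operatorname{Log}}

\begin{document}
\title{\bf The Julia set can be an indecomposable continuum, for meromorphic functions of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a meromorphic function with four singular values whose whole Julia set is an indecomposable continuum.
\end{abstract}

\section{Introduction}

A rational map, or a transcendental meromorphic function $f:\C\to\Ch$, has an open Fatou set $F(f)$, where the iterates are defined and normal, and a compact Julia set $J(f)=\Ch\setminus F(f)$. In the transcendental case $\infty\in J(f)$. When $J(f)$ is connected, one may ask how wild a continuum it can be. A continuum is \emph{indecomposable} if it is not the union of two proper subcontinua. Whether a Julia set can be indecomposable is a question going back to Mayer and Rogers \cite{MR}, who studied it for polynomials.

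We answer it for meromorphic functions \emph{of finite type}, that is, with finitely many critical and asymptotic values. This is the Speiser class. Like rational maps, its members have no wandering domains and no Baker domains.

\begin{thm}\label{t1}
There is a transcendental meromorphic function with four singular values whose Julia set is an indecomposable continuum.
\end{thm}

The proof uses the essential singularity, and it does not settle the rational case.

\begin{question}
Can the Julia set of a rational map be an indecomposable continuum?
\end{question}

By \cite{CMMR}, a negative answer would prove Makienko's conjecture on buried points. In the Speiser class that conjecture is known for locally connected Julia sets \cite{NZC}. Theorem~\ref{t1} shows that it cannot be obtained there by excluding indecomposable Julia sets. We do not claim that our function is a counterexample to it.

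Indecomposable continua are known to occur as \emph{proper subsets} of transcendental Julia sets. Devaney found one for the exponential map \cite{De}. Rempe realized all arc-like continua with a terminal point as Julia continua of entire functions, also in finite type \cite{Re}. Mart\'{\i}-Pete, Rempe and Waterman obtained Lakes of Wada boundaries by approximation theory, without control of the singular values \cite{MRW}. Completely invariant Wada continua exist for topological branched coverings \cite{IPRX}. We know of no earlier holomorphic map of finite type whose whole Julia set is indecomposable.

The singular orbits of our example are very simple, and none is recurrent.

\begin{thm}\label{t2}
The function $f$ of Theorem~\ref{t1} can be chosen with the following properties:
\begin{enumerate}
\item its singular values are $\infty$, an asymptotic value $a$ attracted by an attracting fixed point, and two critical values $b,b'$ whose orbits tend to $\infty$;
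\item $F(f)$ is the basin of this fixed point, and its components are simply connected;
\item given finitely many open sets that meet $J(f)$, some Fatou component meets them all.
\end{enumerate}
\end{thm}

\begin{cor}
This Julia set is locally connected at no point, and each of its locally connected monotone images is a point.
\end{cor}

\subsection{Overview}

The construction gives Theorem~\ref{t2} together with a separation property, in the spirit of the criterion of \cite{CMT}.

\begin{thm}\label{t3}
There is a transcendental meromorphic function $f$, with the three properties of Theorem~\ref{t2}, such that for any two open sets $D,O\subset\C$ meeting $J(f)$, some Jordan curve contained in $F(f)\cup D$ separates two points of $O\cap J(f)$.
\end{thm}

\begin{lem}
Theorem~\ref{t3} implies Theorems~\ref{t1} and~\ref{t2} and the Corollary.
\end{lem}

\begin{proof}
The Fatou components are simply connected, so $J(f)$ is a continuum. Suppose that it is the union of proper subcontinua $K_1,K_2$. Choose open sets $D,O\subset\C$ meeting $J(f)$, with $D\cap K_1=O\cap K_2=\emptyset$. The connected set $K_1$ contains $O\cap J(f)$, so it meets the curve of Theorem~\ref{t3}. But this curve lies in $F(f)\cup D$, which is disjoint from $K_1$. Hence $J(f)$ is indecomposable. The Corollary holds for every indecomposable continuum, since its proper subcontinua have empty interior and its monotone images are indecomposable.
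\end{proof}

\subsection{About the proof of Theorem~\ref{t3}}

The function is a limit of \emph{admissible} maps. These have an invariant arc going to $\infty$, the \emph{hair}, which passes through both critical values. The piece of the hair between the critical values has a connected preimage. (Hairs through critical values are studied in \cite{PS}.)

\begin{itemize}
\item There are arcs in the Fatou set that run along the hair and have points of the Julia set between them. So the separation property holds once the hair visits $D$, then $O$, then $D$ again (Section~\ref{s3}).
\item Suppose that we replace a piece of the hair by a thin detour winding around the critical values. By invariance, the new hair contains a lift of the detour. A suitable detour has a lift that comes close to any prescribed preimage of a point of the old hair (Section~\ref{s4}).
\item We realize the detour by precomposing with an entire function that is close to the identity on a large disk and has a wiggling tract far away (Section~\ref{s5}). It comes from a theorem of Bishop \cite{Bi} and creates no new singular value. Wiggling tracts, and their description by maps of an interval, come from \cite{RRRS,Re}.
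\item A fixed point argument, of the kind used in \cite{BL}, puts the critical values back on the new hair (Section~\ref{s6}).
\end{itemize}

Iterated preimages are dense in the Julia set, so finitely many such steps take the hair into any given disk meeting it. We pass to the limit in Section~\ref{s7}. The plan of dragging a ray by successive small perturbations resembles that of S\o rensen \cite{So} for Cremer polynomials.

\section{Admissible maps}

\subsection{Notations}

Let $\HH=\{\Re z>0\}$ and $\Sigma=\{|\arg z|<\pi/3\}$. We denote by $\Log$ the principal logarithm and by $\log^m$ the $m$-th iterate of $\log$. For $w\in\C$, $x>0$ and $C\ge1$ we write
\[
w\approx_C x\quad\text{if}\quad \Re w\ge x/C\ \text{ and }\ |w|\le Cx .
\]
For fixed $x$ and $C$ these $w$ form a convex set containing $x$. We omit $C$ when it does not depend on the variables under consideration.

Put
\[
\Phi(z)=\frac12\Big(v+\frac1v\Big),\qquad\text{where } v=\frac{7e^z-1}{6}.
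\]
This function has critical values $\pm1$ and asymptotic values $-37/12$ and $\infty$. Let $\cA$ be the closed bidisk of affine maps $A$ with $|A(-1)-100|\le10$ and $|A(1)-300|\le10$. All our maps have the form
\[
f=A\circ\Phi\circ g,\qquad A\in\cA,\quad g\text{ entire and non-constant},
\]
and we set $a=A(-37/12)$, $b=A(-1)$, $b'=A(1)$. Convergence of such maps means convergence of $A$ and locally uniform convergence of $g$. They have infinitely many poles, so their prepoles are dense in the Julia set \cite{Be}. With $\Delta=D(-325/3,1)$, we always require the open condition
\begin{equation}\label{open}
|b-100|<1,\qquad |b'-300|<1,\qquad a\in\Delta,\qquad f(\overline\Delta)\subset\Delta .
\end{equation}

\begin{lem}\label{fatou}
Suppose that $f$ satisfies \eqref{open}, has no singular values besides $a,b,b',\infty$, and that the orbits of $b,b'$ tend to $\infty$. Then $F(f)$ is the basin of an attracting fixed point in $\Delta$, and its components are simply connected.
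\end{lem}

\begin{proof}
A map of finite type has no wandering domains \cite{BKL} and no Baker domains. Every attracting or parabolic basin contains a singular value, and the boundary of a rotation domain lies in the closure of the singular orbits (see \cite[\S4]{Be} for these facts). Here that closure is countable, so $F(f)$ is the increasing union of the sets $f^{-n}(\Delta)$. It contains no singular value except $a$.

If a simply connected domain contains at most one singular value, the components of its preimage are simply connected. By induction, so are the components of $f^{-n}(\Delta)$, and hence their increasing unions.
\end{proof}

\subsection{Logarithmic coordinates}

We use the logarithmic change of variable of Eremenko and Lyubich \cite{EL}. A \emph{tract map} for $g$ is a univalent map $G:\{\Re w>\log4\}\to\C\setminus\{0\}$ with $\Phi\circ g\circ G=\exp$, together with a branch of $\log G$.

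Let $r=\log1000$. For $A(z)=\alpha z+\beta$ in $\cA$ and $\Re w>r$, put
\[
w^A=w-\Log\alpha+\Log(1-\beta e^{-w}),\qquad L_A(w)=\log G(w^A).
\]
The map $w\mapsto w^A$ is an injective logarithm of $A^{-1}(e^w)$, and $|w^A-w+\log100|<1/2$. Thus $A\circ\Phi\circ g$ sends $e^{L_A(w)}$ to $e^w$. Since $e^{L_A}$ is univalent and omits $0$, Koebe's theorem shows that $L=L_A$ satisfies
\begin{equation}\label{koebe}
|L'(w)|\le \frac{2}{\Re w-r}.
\end{equation}
In the same way $|(\log G)'(w)|\le2/(\Re w-\log4)$.

\begin{lem}\label{shadow}
For every $C\ge1$ there is $x_*(C)$ with the following property. Let $L$ satisfy \eqref{koebe}, and let $(x_j)$ be a finite or infinite sequence with $x_j\ge x_*(C)$ and $L(x_{j+1})\approx_C x_j$.
\begin{enumerate}
\item If $w\approx_{2C}x_{j+1}$, then $L(w)\approx_{2C}x_j$.
\item If the sequence is infinite, the limits $w_j=\lim_k L^k(x_{j+k})$ exist and satisfy $w_j=L(w_{j+1})\approx_{2C}x_j$. Every $w\approx_{2C}x_{j+k}$, with $k\ge1$, satisfies
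\[
|L^k(w)-w_j|\le96\,C^22^{-k}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For large $x$ we have $|L'|\le8C/x\le1/2$ on the convex set $\{w\approx_{2C}x\}$. So $|L(w)-L(x)|\le24C^2$ on this set. This gives the first point when $x_j\ge48C^3$. The second follows by applying the contraction $k-1$ more times.
\end{proof}

We call $(w_j)$ the \emph{shadow} of $(x_j)$. The convergence is uniform, so the shadow depends continuously on parameters. If $x_j\to\infty$, every backward orbit of $L$ with $w_j\approx x_j$ is the shadow, as one sees by increasing $C$.

\subsection{Hairs}

\begin{definition}
A map $f=A\circ\Phi\circ g$ satisfying \eqref{open} is \emph{admissible} if $g$ has a tract map $G$ such that the following conditions hold, with $L=L_A$.
\begin{itemize}
\item[(A1)] The function $g$ has no finite asymptotic value. It has finitely many critical values, all in $\Phi^{-1}(1)$.
\item[(A2)] There is a quasiconformal homeomorphism $\chi$ of $\C$ fixing $0$ such that the image of $G$ lies in $\chi(\Sigma)$, apart from a bounded set. There are points $\lambda_j\in\chi(-\Sigma)$ with $\Phi(g(\lambda_j))=1$, $\lambda_j\to\infty$ and $\lambda_{j+1}/\lambda_j\to1$.
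\item[(A3)] For some $m\ge1$ we have $L(x)\approx\ell(x):=\log^m x$ for all large real $x$.
\item[(A4)] There is a continuous injection $h:(-1,\infty)\to\C$, the \emph{hair}, such that
\[
f(h(t))=h(t+1),\qquad h(0)=b',\qquad h(s)=b\ \text{ for some } s\in(-1,0).
\]
For large $t$ there are continuous functions $x(t)$, strictly increasing to $\infty$, and $w(t)$, such that
\[
x(t)=\ell(x(t+1)),\qquad w(t)=L(w(t+1))\approx x(t),\qquad h(t)=e^{w(t)}.
\]
\item[(A5)] For $t=s$ and $t=0$, the relation $w(t+j)=L(w(t+j+1))$ defines $w(t+j)$ for all integers $j\ge0$. We have $e^{w(t+j)}=h(t+j)$ for $j\ge0$, and $\Re w(t+j)>r+1000$ for $j\ge1$.
\item[(A6)] The set $f^{-1}(h([s,0]))$ is connected.
\end{itemize}
\end{definition}

By the bound on $(\log G)'$, condition (A3) holds uniformly for all $A\in\cA$. If $t>t'$, then $x(n+t)/x(n+t')\to\infty$ as $n\to\infty$.

By (A1), an admissible map has no singular values besides $a,b,b',\infty$, and $b,b'$ are not asymptotic values. So Lemma~\ref{fatou} applies, and the hair lies in $J(f)$.

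For $t>-1$ the point $h(t+1)$ is not a singular value, so $f$ is univalent near $h(t)$. Fix $j$, and let $t$ range over a compact subset of $(-1,\infty)$. If $\tilde f$ is close to $f$ and $z$ is close to $h(t+j)$, then $z$ has a unique preimage under $\tilde f^j$ whose first $j$ iterates stay close to those of $h(t)$. We call it the \emph{pullback of $z$ along the hair}. It is continuous in $z$ and locally independent of $t$.

\begin{lem}\label{retract}
Let $u$ be meromorphic, let $N\subset\C$ be a simply connected domain, and let $I\subset N$ be an arc. Suppose that the only singular values of $u$ in $N$ are endpoints of $I$, and that they are not asymptotic values. Then $u^{-1}(N)$ is connected if and only if $u^{-1}(I)$ is.
\end{lem}

\begin{proof}
Up to a homeomorphism, $N$ is the plane and $I$ is a segment. The straight deformation of $N$ onto the nearest points of $I$ lifts under the branched covering $u$. It gives a deformation retraction of $u^{-1}(N)$ onto $u^{-1}(I)$.
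\end{proof}

\subsection{A first example}

\begin{lem}\label{first}
The map $f_0(z)=100\,(\Phi(z^3)+2)$ is admissible.
\end{lem}

\begin{proof}
Here $b=100$, $b'=300$, and $a$ is the center of $\Delta$. On $\overline\Delta$ we have $\Re z^3<-10^6$, which gives \eqref{open}. Condition (A1) holds because $\Phi(0)=1$.

For $\Re w>\log4$, solve $v+1/v=2e^w$ with $|v|>1$. Let $G(w)$ be the cube root of $\log((6v+1)/7)$, with the branches that are positive for real $w$. This is a tract map with image in $\{|\arg z|<\pi/6\}$. So (A2) holds with $\chi=\mathrm{id}$ and $\lambda_j=(2\pi j)^{1/3}e^{5\pi i/6}$. Condition (A3) holds with $m=1$.

Choose a continuous increasing solution of $x(t+1)=e^{x(t)}$ for large $t$. Its shadow $w(t)$ is real and continuous. It is injective, since $x(n+t)/x(n+t')\to\infty$ for $t>t'$. Now $f_0$ is an increasing homeomorphism from $[0,\infty)$ to $[300,\infty)$, and $f_0(x)>x$. Hence $h=e^w$ extends backwards, after a translation of $t$, to a homeomorphism from $(-1,\infty)$ onto $(0,\infty)$. This gives (A4). Since $\log f_0(100)>10^6$, it also gives (A5).

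Finally, $f_0^{-1}([100,300])=\{z:|7e^{z^3}-1|=6\}$. The circle $|7u-1|=6$ surrounds $0$ and contains $1$. Its preimage under $\exp$ is therefore a curve through $0$, and the preimage of that curve under $z^3$ is connected.
\end{proof}

\section{Fatou arcs along the hair}\label{s3}

\begin{lem}\label{sep}
Let $f$ be admissible, and let $-1<t_1<t_2<t_3<0$. Let $D,O$ be open sets with $h(t_1),h(t_3)\in D$ and $h(t_2)\in O$. Then some Jordan curve in $F(f)\cup D$ separates two points of $O\cap J(f)$. Moreover, given finitely many open sets meeting $h([t_1,t_3])$, some arc in $F(f)$ meets them all.
\end{lem}

\begin{proof}
Lift a far part of the negative real axis by $g$. This gives a simple curve that tends to $\infty$ and that $f$ maps into $\Delta$. Let $T$ be a logarithm of a tail of this curve. It is disjoint from its translates by non-zero multiples of $2\pi i$. Since the hair lies in $J(f)$, it is also disjoint from all the curves $w(\cdot)+2\pi ik$. So a tail of $T$ lies between two of these curves. As $w(t)\approx x(t)$, there is $C_1$ such that $|w|\le C_1\Re w$ on this tail.

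For large $n$ consider the convex set
\[
Q_n=\{w:\ x(n+t_1)\le\Re w\le x(n+t_3),\ \ |w|\le2C_1\Re w\}.
\]
Fix a large $j$. If $w\in Q_n$ and $\Re w=x(n+t)$, then by Lemma~\ref{shadow} the point $\exp L^{n-j}(w)$ is close to $h(t+j)$. Let $\Theta_n(w)$ be its pullback along the hair. Then $f^n\circ\Theta_n=\exp$, and $\Theta_n(w)-h(t)\to0$ uniformly. The map $\Theta_n$ is an embedding of $Q_n$, because $L$ and $e^L$ are injective.

Take a subarc $T_n$ of $T$ that is a crosscut of $Q_n$ joining its two vertical sides. The arcs $T_n$ and $T_n+2\pi i$, with two vertical segments, bound a Jordan domain $V\subset Q_n$. Take a point of the curve $w(\cdot)$ with real part $x(n+t_2)$. One of its translates $w_*$ lies in $V$, and $w_*+2\pi i$ lies in $Q_n\setminus\overline V$.

For large $n$, the Jordan curve $\Theta_n(\partial V)$ consists of two arcs in $F(f)$ and two arcs in $D$. It separates $\Theta_n(w_*)$ from $\Theta_n(w_*+2\pi i)$, and both points belong to $O\cap J(f)$. The arc $\Theta_n(T_n)$ proves the last assertion.
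\end{proof}

\section{The detour}\label{s4}

\subsection{The perturbation statement}

Sections~\ref{s4} to~\ref{s6} prove the following.

\begin{prop}\label{main}
Let $f$ be admissible. Let $U_1,\dots,U_k$ and $U$ be open subsets of $\C$ such that $U_1,\dots,U_k$ and $f(U)$ all meet $h((-1,0))$. Then there are admissible maps $f_n\to f$, with hairs $h_n$ and critical values $b_n,b_n'$, such that:
\begin{enumerate}
\item $h_n((-1,0))$ meets $U$, and passes through $U_1,\dots,U_k$ in this order;
\item $f_n^j(b_n)$ and $f_n^j(b_n')$ tend to $\infty$ as $j\to\infty$, uniformly in $n$.
\end{enumerate}
\end{prop}

Write $f=A_f\circ\Phi\circ g$. Choose $t_1,\dots,t_k,t_*$ in $(-1,0)\setminus\{s\}$ and $z_*\in U$ such that $h(t_i)\in U_i$ and $f(z_*)=h(t_*)$. Choose $t_-,t_o,t_+$ with
\[
-1<t_-<\min(s,t_*,t_1,\dots,t_k),\qquad 0<t_o<t_+<t_-+1 .
\]
Put
\[
R=[t_-,t_+]\times[-1,1],\qquad q=(s,0),\quad q'=(0,0),\quad o=(t_o,0),\qquad z_o=h(t_o-1).
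\]
The rectangle $R$ will become a very thin strip along the hair, with the critical values near $q$ and $q'$.

\subsection{Choice of the arc}

\begin{lem}\label{detour}
There is a simple arc $\Gamma$ from $(t_-,0)$ to $(t_+,0)$ with the following properties.
\begin{enumerate}
\item It consists of finitely many horizontal and vertical segments, and lies in the interior of $R$ except for its endpoints. It passes successively through $q$, the lines $t=t_1,\dots,t=t_k$, then $q'$ and $o$. It ends with the segment from $o$ to $(t_+,0)$.
\item Let $f_n\to f$ be maps satisfying {\rm(A1)}. Let $\Theta_n:R\to\C$ be embeddings such that $\Theta_n(t,\theta)\to h(t)$ uniformly, and
\[
b_n=\Theta_n(q_n),\quad b_n'=\Theta_n(q_n'),\qquad\text{where } q_n\to q,\ q_n'\to q'.
\]
Let $e_n$ be continuous maps from the part of $\Gamma$ between $q'$ and $o$ into $R$, converging uniformly to the inclusion. Then for large $n$ there is a point $\xi\ne q'$ of this part such that the lift by $f_n$ of $\Theta_n\circ e_n$, run from $o$ to $\xi$ and started near $z_o$, ends in $U$.
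\end{enumerate}
\end{lem}

\begin{proof}
We first find finitely many paths, one of which has the right lift.

The set $f^{-1}(h([t_-,t_+]))$ is a locally finite graph, and it is connected by (A6). Choose a simple path in it from $z_o$ to $z_*$. This path meets $f^{-1}(\{b,b'\})$ in finitely many vertices, of local degree at most $d$, say. Its image under $h^{-1}\circ f$ is a path on the horizontal axis of $R$, from $o$ to $(t_*,0)$.

Take small disks $B,B'$ about $b,b'$, and then small circles about $q,q'$ whose diameters on the axis are sent into $B,B'$ by $h$. Replace each passage of our path inside one of these circles by a counterclockwise path along the circle, with the same endpoints and fewer than $d$ full turns. The possible choices give paths $\sigma_1,\dots,\sigma_M$ in $R\setminus\{q,q'\}$.

For large $n$, one of the paths $\Theta_n\circ\sigma_i$ has a lift that starts near $z_o$ and ends near $z_*$. Indeed, outside the circles the images stay away from the singular values, so their lifts follow the edges of the graph. Consider a vertex over $b$, of local degree $d'$. The component of $f_n^{-1}(B)$ containing it is a disk mapped with degree $d'$, and it is branched only over $b_n$. The image of the circle under $\Theta_n$ is a Jordan curve in $B$ surrounding $b_n$. So it permutes the $d'$ sheets cyclically, and a suitable number of turns leads to the required outgoing edge. The same holds over $b'$.

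We now put all these paths on one simple arc, which we build backwards. Start with the segment from $(t_+,0)$ to $o$. Suppose that an arc $\beta$ has been built. Choose a point $\xi_i\notin\beta$ in the interior of $R$, on the line $t=t_*$, and prolong $\sigma_i$ vertically to $\xi_i$. The image of this vertical segment under $\Theta_n$ is close to $h(t_*)$, so the property just proved is preserved.

Removing $\beta$ from $\operatorname{int}R\setminus\{q,q'\}$ does not change the homotopy type. So there is a path in the complement of $\beta$, from its tip to $\xi_i$, such that the resulting path from $o$ to $\xi_i$ is homotopic to $\sigma_i$. It can be taken simple. To see this, start with a short segment at the tip, and push its free end along the path by an isotopy compactly supported in $\operatorname{int}R\setminus(\beta\cup\{q,q'\})$. Approximate the result by a staircase arc, and add it to $\beta$.

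After doing this for $i=1,\dots,M$, continue the arc to $q'$, to the lines $t=t_k,\dots,t=t_1$, to $q$, and to $(t_-,0)$. This is possible because an arc with only one point on $\partial R$ does not separate $R$.

The finitely many homotopies used above avoid a neighborhood of $\{q,q'\}$. For large $n$ the only singular values in $\Theta_n(R)$ are $b_n,b_n'$, so these homotopies lift. Hence one of the points $\xi_i$ has the second property.
\end{proof}

\section{Realizing the detour by a tract}\label{s5}

From now on $n$ is large, and constants do not depend on $n$ or on $A\in\cA$. We use standard properties of a $K$-quasiconformal homeomorphism $\chi$ of $\C$ fixing $0$. It is quasisymmetric. It is a quasi-isometry from $\HH$ to $\chi(\HH)$ for the hyperbolic metrics. Any branch $\Lambda$ of $\log\chi(e^u)$ satisfies, with $C=C(K)$,
\begin{equation}\label{qc}
\frac{\Re u}{C}-C\le\Re\big(\Lambda(u)-\Lambda(0)\big)\le|\Lambda(u)-\Lambda(0)|\le C(\Re u+1)
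\end{equation}
for $\Re u\ge0$ and $|\Im u|\le2$.

\subsection{The tracts}

Put $\mu=x(n+t_-)$. By (A2) and quasisymmetry, there is $\kappa\in(0,1/10)$ such that $\operatorname{dist}(\lambda_j,\chi(\HH))\ge10\kappa|\lambda_j|$ for all $j$. Since $\lambda_{j+1}/\lambda_j\to1$ and $\lambda_j\to\infty$, we can choose two of these points $\lambda,\lambda'$, depending on $n$, such that
\[
|\lambda|e^{-\mu}\to1,\qquad|\lambda'-\lambda|/|\lambda|\to\kappa .
\]
Set
\[
c=\frac{\lambda+\lambda'}2,\qquad\delta=\frac{\lambda'-\lambda}{2e},\qquad\zeta_n=\Log(-c/\delta).
\]
The points $\zeta_n$ stay in a compact subset of $\{\Re\zeta>3\}$. The disk $D(c,e^3|\delta|)$ contains $\lambda,\lambda'$, and it is disjoint from $\chi(\HH)$ and from $D(0,|c|/2)$.

Embed $R$ in $\{|z|\ge1,\ |\arg z|\le1\}$ by
\[
E_n(t,\theta)=\exp\big(x(n+t)-\mu+i\theta\big).
\]
Let $\Gamma_n$ be the union of $[0,1]$, the arc $E_n(\Gamma)$, and the real half-line $[E_n(t_+,0),\infty)$. It consists of a fixed number of radial and circular pieces meeting at right angles. As $n\to\infty$, their lengths, the radii of the circular pieces, and the distances between non-adjacent pieces all tend to $\infty$. So
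\[
\Omega_n=\{z:\operatorname{dist}(z,\Gamma_n)<1\}
\]
is a Jordan domain in $\Ch$, with $\infty$ on its boundary. Let $\psi_n:\HH\to\Omega_n$ be the conformal map with $\psi_n(\zeta_n)=0$ and $\psi_n(\infty)=\infty$.

\begin{lem}\label{geod}
There is a homeomorphism $\gamma_n:[1,\infty)\to\Gamma_n$ such that $|\psi_n(\zeta)-\gamma_n(y)|=O(1)$ whenever $\zeta\approx y$. The length of $\gamma_n([1,y])$ lies between $C^{-1}\log y-C$ and $C\log y+C$.
\end{lem}

\begin{proof}
The hyperbolic density of $\Omega_n$ is bounded below everywhere, and bounded above on $\Gamma_n$. A path in $\Omega_n$ joining two points of $\Gamma_n$ is at least a fixed fraction as long as the subarc between them. So $\Gamma_n$, parametrized by length, is a quasi-geodesic with uniform constants. By the Morse lemma it can be parametrized so as to stay at bounded hyperbolic distance from the geodesic $y\mapsto\psi_n(y)$. Finally, $\zeta\approx y$ implies that $\zeta$ and $y$ are at bounded hyperbolic distance in $\HH$.
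\end{proof}

\subsection{The entire functions}

We use the following part of \cite[Theorem 1.2]{Bi}, with $\rho=1$ in the notation there.

\begin{quoted}[Bishop]\label{bishop}
Let $\Omega\subset\C$ be a disjoint union of unbounded simply connected domains, with connected boundaries, that accumulate only at $\infty$. Let $\tau:\Omega\to\HH$ map each of them conformally onto $\HH$, in such a way that $\tau(z_j)\to\infty$ implies $z_j\to\infty$. Then there are an entire function $p$, with critical values $\pm e$ and no finite asymptotic value, and a quasiconformal homeomorphism $\varphi$ of $\C$, such that $p\circ\varphi=e^\tau$ on $\{\Re\tau>2\}$.
\end{quoted}

Let $\Omega'=\{\Re z<-2,\ |\Im z|<1\}$, and let $\psi':\HH\to\Omega'$ be a conformal map sending $\infty$ to $\infty$. Choose real numbers $\eta_n$ increasing so fast that all the domains $\Omega_n+i\eta_n$ and $\Omega'+i\eta_n$ have disjoint closures in $\C$ and accumulate only at $\infty$. We apply Theorem~\ref{bishop} once, to their union, with $\tau$ the inverse of $\psi_n+i\eta_n$ or of $\psi'+i\eta_n$. Define
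\[
p_n(z)=c+\delta\,p\big(\varphi(i\eta_n)+\nu_nz\big),\qquad
\chi_n(z)=\frac{\varphi(z+i\eta_n)-\varphi(i\eta_n)}{\nu_n}.
\]
Then $p_n(0)=c+\delta e^{\zeta_n}=0$, and the critical values of $p_n$ are $\lambda,\lambda'$. We choose $\nu_n\ne0$ so that $p_n'(0)=1$. The maps $\chi_n$ fix $0$ and have the same dilatation as $\varphi$. For $\Re\zeta>2$,
\begin{equation}\label{model}
p_n\circ\chi_n\circ\psi_n(\zeta)=p_n\circ\chi_n\circ\psi'(\zeta)=c+\delta e^\zeta .
\end{equation}

Let $\rho$ be the largest radius such that $\chi(D(0,\rho))\subset D(0,|c|/4)$. By quasisymmetry, $\chi(D(0,\rho))\supset D(0,\varepsilon|c|)$ for a fixed $\varepsilon>0$. The domain $W=\chi(\HH\cup D(0,\rho))$ is simply connected, contains the image of $G$, and is disjoint from $D(c,e^3|\delta|)$. On $W$, let $\zeta(z)$ be the branch of $\log((z-c)/\delta)$ with $\zeta(0)=\zeta_n$. By \eqref{model},
\[
P_n(z)=\chi_n\circ\psi_n(\zeta(z))
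\]
is an inverse branch of $p_n$ on $W$, with $P_n(0)=0$ and $P_n'(0)=1$. We take the branch of $\log(P_n(z)/z)$ on $W$ that vanishes at $0$.

The germ of $P_n$ at $0$ extends univalently to $D(0,|c|/2)$. So Koebe's theorem gives
\begin{equation}\label{near}
\log(P_n(z)/z)=O(|z/c|)\qquad\text{for }|z|\le\varepsilon|c| .
\end{equation}
In particular $p_n\to\mathrm{id}$ locally uniformly. At $z=\varepsilon c/2$ the modulus of $\psi_n(\zeta(z))$ is bounded above and below. Hence, by quasisymmetry,
\begin{equation}\label{scale}
\log|\chi_n(1)|=\mu+O(1).
\end{equation}

Put $g_n=g\circ p_n$ and $G_n=P_n\circ G$, with $\log G_n=\log G+\log(P_n(G)/G)$. This is a tract map for $g_n$. Let $L_{n,A}$ be the associated maps. They satisfy \eqref{koebe}, and by \eqref{near} they converge to $L_A$ locally uniformly, uniformly in $A$.

\begin{lem}\label{A12}
The pair $g_n,G_n$ satisfies {\rm(A1)} and {\rm(A2)}.
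\end{lem}

\begin{proof}
Neither $g$ nor $p_n$ has a finite asymptotic value, so $g_n$ has none. Its critical values are among those of $g$ and the points $g(\lambda),g(\lambda')\in\Phi^{-1}(1)$.

The image of $G_n$ lies in $\chi_n(\Omega_n)$, and $\Omega_n\setminus\Sigma$ is bounded. For large $j$, choose logarithms $\omega_j$ of $(\lambda_j-c)/\delta$ with $\omega_{j+1}-\omega_j\to0$. The points $\chi_n(\psi'(\omega_j))$ lie in $\chi_n(-\Sigma)$ and tend to $\infty$. Their successive ratios tend to $1$, by quasisymmetry. By \eqref{model}, $p_n$ sends them to the points $\lambda_j$.
\end{proof}

\subsection{A one-dimensional model}

Define a continuous function $v_n$ by
\[
v_n(y)=y\ \ \text{for } y\le\mu,\qquad v_n(y)=\mu+\log|\gamma_n(y)|\ \ \text{for } y\ge\mu^2,
\]
and by affine interpolation on $[\mu,\mu^2]$. By Lemma~\ref{geod}, $v_n\approx\mu$ on this interval. Let $y_+$ be the parameter with $\gamma_n(y_+)=E_n(t_+,0)$. Then:
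\begin{equation}\label{vprop}
\begin{gathered}
\mu\le v_n(y)\le2y\ \text{ for } y\ge\mu,\qquad v_n(y)\le v_n(y_+)=x(n+t_+)\ \text{ for } y\le y_+,\\
v_n\text{ is strictly increasing on }[y_+,\infty).
\end{gathered}
\end{equation}
For fixed $n$, the ratio $v_n(y)/\log\log y$ tends to $1$ as $y\to\infty$. We modify $v_n$ far beyond $y_+$, by a factor at most $2$ and keeping \eqref{vprop}, so that $v_n(y)=\log\log y$ for all large $y$.

\begin{lem}\label{est}
There are constants $C,x_1$ and a branch $\Lambda_n$ of $\log\chi_n(e^u)$ such that:
\begin{enumerate}
\item $\Lambda_n(u)\approx_C\mu+\Re u$ for $\Re u\ge0$ and $|\Im u|\le2$;
\item $L_{n,A}(x)\approx_C v_n(\ell(x))$ for $x\ge x_1$;
\item if $w\approx x$ and $y=\ell(x)\ge\mu^2$, then $L_{n,A}(w)=\Lambda_n(\Log z')$ for a point $z'$ with $|z'-\gamma_n(y)|=O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x$ is large and $w\approx x$, then $L_A(w)\approx\ell(x)$ by (A3) and Lemma~\ref{shadow}. So $z=e^{L_A(w)}$ lies in $\chi(\Sigma)$. By connectedness, one branch of $\log$ on $\chi(\HH)$ gives $\log z=L_A(w)$ for all these points and all $A$. Define $\log P_n(z)=\log z+\log(P_n(z)/z)$ on $\chi(\HH)$. Then $L_{n,A}(w)=\log P_n(z)$.

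The functions $z$, $z-c$ and $P_n(z)$ are univalent and omit $0$ on $\chi(\HH)$. So their logarithms are Lipschitz for the hyperbolic metric of this domain, with an absolute constant. Two points $z,z_1\in\chi(\Sigma)$ are at hyperbolic distance $O(1+|\log|z/z_1||)$. Take $|z_1|=\varepsilon|c|$ and use \eqref{near}. We get
\begin{equation}\label{lip}
|\zeta(z)|+|\log(P_n(z)/z)|=O\big(1+\big|\log|z/c|\big|\big)\qquad\text{for } z\in\chi(\Sigma),\ |z|\ge\varepsilon|c| .
\end{equation}

Also $\Re\zeta(z)=\log|z/c|+O(1)$ for $|z|\ge2|c|$. Let $C_2$ be a large constant. On the connected set $S=\chi(\Sigma\setminus D(0,C_2\rho))$ we then have $\zeta(z)\approx\log|z/c|$. By Lemma~\ref{geod}, the point $z'=\psi_n(\zeta(z))$ is within $O(1)$ of $\gamma_n(\log|z/c|)$. For $C_2$ large enough, this gives $|z'|\ge1$ and $|\arg z'|\le2$. So there is a branch $\Lambda_n$ such that
\begin{equation}\label{form}
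\log P_n(z)=\Lambda_n(\Log z')\qquad\text{on } S .
\end{equation}
The set $S$ contains all $z\in\chi(\Sigma)$ with $|z|\ge C_3|c|$, for a constant $C_3$.

Choose a real $x$ for which $z=e^{L_A(x)}$ has modulus $C_3|c|$. Then $|\log z|=O(\mu)$. By \eqref{lip} we have $|\log P_n(z)|=O(\mu)$ and $|z'|=O(1)$. So \eqref{form} and \eqref{qc} give $|\Lambda_n(0)|=O(\mu)$. Together with \eqref{scale} and \eqref{qc}, this proves the first point.

Now let $w\approx x$, $y=\ell(x)$ and $z=e^{L_A(w)}$, so that $\log z\approx y$. There are three cases.
\begin{itemize}
\item Suppose $|z|\le C_3|c|$. Then $y=O(\mu)$, so $v_n(y)\approx y$. By \eqref{near} and \eqref{lip}, $\log P_n(z)=\log z+O(1)\approx y$.
\item Suppose $|z|\ge C_3|c|$ and $y\le\mu^2$. Then $\mu=O(y)$, so $v_n(y)\approx\mu$. Here $|z'|=O(\log\mu)$, so \eqref{form} gives $\log P_n(z)\approx\mu$.
\item Suppose $y\ge\mu^2$. Then $z\in S$ and $\zeta(z)\approx y$, so $|z'-\gamma_n(y)|=O(1)$. By \eqref{form}, $\log P_n(z)\approx v_n(y)$.
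\end{itemize}
This proves the other two points.
\end{proof}

\section{The new hair}\label{s6}

Increase $C$ and $x_1$ so that also $L_A(x)\approx_C\ell(x)$ for $x\ge x_1$ and all $A\in\cA$. Fix an integer $j_0$ such that, for $t\ge j_0-3$, the formulas of (A4) hold and $x(t)\ge\max(x_1,x_*(C))$. For these $t$, let $w_A(t)$ be the shadow of $x(t)$ under $L_A$. Thus $w_{A_f}=w$.

\subsection{The model orbit}

For large $t$, choose a continuous strictly increasing function $x_n(t)\to\infty$ with $x_n(t)=\log^{m+2}x_n(t+1)$. Then
\begin{equation}\label{rec}
x_n(t)=v_n(y_n(t)),\qquad\text{where } y_n(t)=\ell(x_n(t+1)).
\end{equation}
We use \eqref{rec} to extend $x_n$ and $y_n$ to smaller $t$.

Suppose that $y_n$ is strictly increasing on $[T,\infty)$ and that $y_n(T)\ge y_+$. By \eqref{vprop} it is then strictly increasing on $[T-1,\infty)$, and $y_n(T-1)\le\log(2y_n(T))$. So there is a time $T_+$ with $y_n(T_+)=y_+$, such that $y_n$ is strictly increasing on $[T_+-1,\infty)$. Moreover
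\[
y_n(T_+-1)=x(n-1+t_+)<\mu ,
\]
because $t_+<t_-+1$.

Let $\xi=(t,\theta)$ be a point of $\Gamma$ at or after $q$. Then $|E_n(\xi)|\ge e^\mu$, so $E_n(\xi)=\gamma_n(y)$ with $y\ge\mu^2$. Hence there is a unique time $T(\xi)\in(T_+-1,T_+]$ such that
\[
\gamma_n\big(y_n(T(\xi))\big)=E_n(\xi),\qquad\text{and then}\qquad x_n(T(\xi))=x(n+t).
\]
This time increases continuously along $\Gamma$. Translate the parameter so that $T(q')=n$, and put
\[
s_n=T(q)-n,\qquad s_n^-=T(o)-n-1,\qquad\text{so that }-1<s_n^-<s_n<0 .
\]

On $[T(o)-1,T_+]$ the function $x_n$ takes its values in $[x(n-1+t_o),x(n+t_+)]$. On $[T_+-1,T_+]$ this follows from \eqref{vprop}. On the remaining part it holds because $\Gamma$ is horizontal after $o$. So we can write $x_n(t)=x(\pi_n(t))$ on this interval.

Up to the value $x(n+t_+)$ we have $v_n\circ\ell=\ell$. Therefore the rule $\pi_n(t-1)=\pi_n(t)-1$ extends $\pi_n$ continuously to $[s_n^-,T_+]$, and
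\begin{equation}\label{pi}
\pi_n(t)\ge t_o-1>-1,\qquad|\pi_n(t)-t|<2 .
\end{equation}
We have $x_n(t)=x(\pi_n(t))$ for $j_0-1\le t\le T_+$, and $x_n(t)\ge\mu$ for $t\ge T_+$.

By Lemmas~\ref{est} and~\ref{shadow}, $x_n(t)$ has a shadow $w_{n,A}(t)\approx_{2C}x_n(t)$ under $L_{n,A}$, for $t\ge j_0-1$. It is continuous in $t$ and $A$.

\begin{lem}\label{conv}
Let $A_n\to A$ in $\cA$, let $\tau_n\to\tau$ with $\tau_n\ge j_0-3$, and let $k_n\to\infty$ be integers with $\tau_n+k_n\le n+t_+$. If $u_n\approx_{2C}x(\tau_n+k_n)$, then $L_{n,A_n}^{k_n}(u_n)\to w_A(\tau)$.

In particular, $w_{n,A_n}(t)-w_A(\pi_n(t))\to0$ uniformly for bounded $t\ge j_0-1$.
\end{lem}

\begin{proof}
Fix $i\ge1$. By Lemma~\ref{shadow}, $L_{n,A_n}^{k_n-i}(u_n)\approx_{2C}x(\tau_n+i)$. Since $L_{n,A_n}\to L_A$, every limit point of our sequence has the form $L_A^i(u)$ with $u\approx_{2C}x(\tau+i)$. It is therefore within $96C^22^{-i}$ of $w_A(\tau)$. Let $i\to\infty$.
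\end{proof}

\subsection{Placing the critical values}

Let $t$ be $s$ or $0$, and put $w_j=w(t+j)$. By (A5) and the bound on $(\log G)'$, each map $L_A$ with $A\in\cA$ sends $D(w_{j+1},1)$ into $D(w_j,1/200)$, for all $j\ge0$. So $L_A$ has a unique backward orbit in these disks, and this orbit is holomorphic in $A$. It extends the sequence $w_A(t+j)$ to all $j\ge0$.

Let $\Psi(A)$ be the affine map that sends $-1$ to $e^{w_A(s)}$ and $1$ to $e^{w_A(0)}$. These values are within $3$ of $100$ and $300$ respectively. So $\Psi$ maps $\cA$ into a compact subset of its interior. By the Schwarz lemma it has only one fixed point, and this is $A_f$.

We have $\pi_n(s_n)=s$ and $\pi_n(0)=0$. By Lemma~\ref{conv}, the sequences $w_{n,A}(s_n+j)$ and $w_{n,A}(j)$ can also be continued by $L_{n,A}$ down to $j=0$. For each $j$ they converge to $w_A(s+j)$ and $w_A(j)$, uniformly in $A$. Let $\Psi_n(A)$ send $-1$ to $e^{w_{n,A}(s_n)}$ and $1$ to $e^{w_{n,A}(0)}$. Then $\Psi_n\to\Psi$ uniformly on $\cA$. By Brouwer's theorem $\Psi_n$ has a fixed point $A_n$, and by uniqueness $A_n\to A_f$. We define
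\[
f_n=A_n\circ\Phi\circ g_n,\qquad L_n=L_{n,A_n},\qquad w_n=w_{n,A_n}.
\]
Then $f_n\to f$. For large $n$ the map $f_n$ satisfies \eqref{open}, (A1) and (A2). By Lemma~\ref{est} it satisfies (A3), with $m+2$ in place of $m$.

\subsection{Proof of Proposition~\ref{main}}

\emph{The hair.} Put $h_n=e^{w_n}$ for $t\ge j_0-1$. By Lemma~\ref{conv} and \eqref{pi}, pulling back along the hair of $f$ extends $h_n$ continuously to $[s_n^-,\infty)$. We have $f_n(h_n(t))=h_n(t+1)$, and
\begin{equation}\label{close}
h_n(t)-h(\pi_n(t))\to0\qquad\text{uniformly for bounded } t\ge s_n^- .
\end{equation}
The points $e^{w_n(s_n+j)}$ and $e^{w_n(j)}$ converge to $h(s+j)$ and $h(j)$, so they coincide with these pullbacks. By the choice of $A_n$, it follows that $h_n(s_n)=b_n$ and $h_n(0)=b_n'$.

If $h_n(t)=h_n(t')$, then $x_n(t+j)/x_n(t'+j)$ stays bounded above and below as $j\to\infty$, so $t=t'$. The points of $h_n$ escape, so none of them is the finite asymptotic value of $f_n$. Hence $h_n((0,1])$ contains no singular value. Lifting this arc extends $h_n$ to $(-1,\infty)$, where it is still injective. This proves (A4).

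For $t\in\{s_n,0\}$ and $j\ge j_0$ we have
\[
\Re w_n(t+j)\ge\frac{\min\big(x(j-1),\mu\big)}{2C}.
\]
Together with the convergence for each fixed $j$, this gives (A5). Since $\mu\to\infty$ with $n$, and each single orbit escapes, it also gives the second assertion of the Proposition.

\medskip\noindent\emph{The hair makes the detour.} For $\xi=(t,\theta)\in R$, Lemma~\ref{est} gives $\Lambda_n(\Log E_n(\xi))\approx_C x(n+t)$. By Lemma~\ref{conv}, the point
\[
\exp L_n^{\,n-j_0}\big(\Lambda_n(\Log E_n(\xi))\big)
\]
is close to $h(t+j_0)$. Let $\Theta_n(\xi)$ be its pullback along the hair. Then $\Theta_n(t,\theta)\to h(t)$ uniformly. Since $f_n^n\circ\Theta_n=\chi_n\circ E_n$, the map $\Theta_n$ is an embedding of $R$.

Let $\xi\in\Gamma$ lie between $q$ and $o$. Apply the third point of Lemma~\ref{est} to $w=w_n(T(\xi)+1)$. It gives $w_n(T(\xi))=\Lambda_n(\Log z')$ with $|z'-E_n(\xi)|=O(1)$. As $|E_n(\xi)|\to\infty$, we can write $z'=E_n(e_n(\xi))$, where $e_n$ is continuous and $e_n(\xi)\to\xi$ uniformly. Pulling back, we obtain
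\begin{equation}\label{follow}
h_n(T(\xi)-n)=\Theta_n(e_n(\xi)).
\end{equation}
In particular $b_n=\Theta_n(e_n(q))$ and $b_n'=\Theta_n(e_n(q'))$. By the first point of Lemma~\ref{detour}, $h_n((s_n,0))$ passes through $U_1,\dots,U_k$ in this order.

Now let $\xi$ run backwards from $o$ towards $q'$. The path $h_n(T(\xi)-n-1)$ lies in $h_n((-1,0))$. By \eqref{follow} it is a lift of $\Theta_n\circ e_n$. It starts at $h_n(s_n^-)$, which tends to $h(t_o-1)=z_o$ by \eqref{close}. So by the second point of Lemma~\ref{detour} it meets $U$.

\medskip\noindent\emph{Condition} (A6). Let $N$ be a Jordan domain containing the arc $h([t_-,t_+])$, with $a\notin\overline N$. For large $n$, the domain $N_n=A_f\circ A_n^{-1}(N)$ contains $h([s,0])$ but not $a$. By (A6) for $f$ and Lemma~\ref{retract}, the open set
\[
V=(A_n\circ\Phi\circ g)^{-1}(N)=f^{-1}(N_n)
\]
is connected. It contains $\lambda$ and $\lambda'$, hence an arc $I$ joining them.

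By Lemma~\ref{retract}, applied to $p_n$ and the whole plane, $p_n^{-1}(I)$ is connected. Every component of $p_n^{-1}(V)$ meets it, by path lifting. So $f_n^{-1}(N)=p_n^{-1}(V)$ is connected. By \eqref{follow}, $h_n([s_n,0])\subset N$ for large $n$, and Lemma~\ref{retract} gives (A6) for $f_n$. \qed

\section{Proof of Theorem~\ref{t3}}\label{s7}

An \emph{escape condition} is a requirement of the form: $|f^j(b)|>M$ and $|f^j(b')|>M$ for all $j\ge j_1$. If $f$ satisfies finitely many escape conditions, then so do the maps $f_n$ of Proposition~\ref{main}, for large $n$. This follows from its second assertion for large $j$, and from $f_n\to f$ for the other $j$.

\begin{lem}\label{dense}
Let $f$ be admissible, and let $U_1,\dots,U_k\subset\C$ be open sets meeting $J(f)$. There are admissible maps $\tilde f$, arbitrarily close to $f$, such that $\tilde h((-1,0))$ passes through $U_1,\dots,U_k$ in this order. They can be chosen to keep finitely many escape conditions satisfied by $f$.
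\end{lem}

\begin{proof}
For each $i$, the iterated images of $U_i$ omit at most two points. So some $z\in U_i$ has an iterate $f^d(z)$ in $h((-1,0))$. Choose disks $V_j$ about $f^j(z)$, for $0\le j\le d$, such that $V_0\subset U_i$ and $\overline{V_{j+1}}\subset f(V_j)$. The inclusions $V_{j+1}\subset\tilde f(V_j)$ then hold for all $\tilde f$ close to $f$.

The arc $h((-1,0))$ meets $V_d$. If $\tilde h((-1,0))$ meets $V_{j+1}$, Proposition~\ref{main} gives an arbitrarily small perturbation for which it meets $V_j$. It still meets any finitely many open sets that it met before. After finitely many steps it therefore meets every $U_i$. One more application gives the required order.
\end{proof}

List all tuples $(U_1,\dots,U_k)$, with $k\ge2$, of disks with rational centers and radii, in such a way that each tuple occurs infinitely often. Fix a complete metric for the convergence of the coefficients of $A$ and the locally uniform convergence of $g$.

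We construct admissible maps $f^{(i)}$, and nested closed balls $\mathcal B_i$ centered at them, with radii tending to $0$. Start with the map $f^{(0)}=f_0$ of Lemma~\ref{first}. Take $\mathcal B_0$ so small that, on this ball, $g$ is non-constant and \eqref{open} holds.

Suppose that $f^{(i)}$ and $\mathcal B_i$ are given. Record an escape condition with $M=i$ satisfied by $f^{(i)}$. It will be kept at all later steps. Let $(U_1,\dots,U_k)$ be the $i$-th tuple. If one of these disks misses $J(f^{(i)})$, put $f^{(i+1)}=f^{(i)}$. Otherwise, apply Lemma~\ref{dense} to $U_1,\dots,U_k,U_1$ to get $f^{(i+1)}$ in the interior of $\mathcal B_i$. By Lemma~\ref{sep} and the density of prepoles, this map has the following two properties.
\begin{itemize}
\item[(a)] There is a Jordan curve that separates two prepoles in $U_2$, and whose part outside $U_1$ is sent into $\Delta$ by an iterate.
\item[(b)] There is a compact arc that meets $U_1,\dots,U_k$ and is sent into $\Delta$ by an iterate.
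\end{itemize}
Both properties are open. Choose $\mathcal B_{i+1}\subset\mathcal B_i$ so small that they hold on it, if they were obtained at this step. Require also that the first $i$ iterates of $b$ and $b'$ are finite on $\mathcal B_{i+1}$.

Let $f=A\circ\Phi\circ g$ be the limit. It lies in every $\mathcal B_i$, so it is transcendental and satisfies \eqref{open}. The orbits of $b$ and $b'$ avoid the poles, and by the escape conditions they tend to $\infty$.

We check that $f$ has no new singular value. Let $B\subset\C$ be a disk whose closure avoids $a,b,b'$, and let $z\in f^{-1}(B)$. For large $i$, the map $f^{(i)}$ has an inverse branch on $B$ sending $f^{(i)}(z)$ to $z$. By Hurwitz's theorem $f'(z)\ne0$. So, by Koebe's theorem, a subsequence of these branches converges to an inverse branch of $f$ on $B$ whose image contains $z$. Hence $B$ is evenly covered.

The four values $a,b,b',\infty$ are indeed singular. The function $g$ takes values at critical points of $\Phi$ over both $1$ and $-1$. By Iversen's theorem, $0$ and $\infty$ are asymptotic values of $e^g$. With Lemma~\ref{fatou}, this gives the first two properties of Theorem~\ref{t2}.

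Finally, let $U_1,\dots,U_k$ be rational disks meeting $J(f)$. Each contains a prepole of $f$, hence a prepole of $f^{(i)}$ for all large $i$. So the tuple was treated at some step, and $f$ satisfies (a) and (b) for it. Property (b) gives the third property of Theorem~\ref{t2}. Property (a), with $U_1\subset D$ and $U_2\subset O$, gives the separation property of Theorem~\ref{t3}. \qed

\begin{thebibliography}{CMMR}
\bibitem[BKL]{BKL} I.~N. Baker, J.~Kotus, Y.~L\"u, \emph{Iterates of meromorphic functions IV: critically finite functions}, Results Math. 22 (1992).
\bibitem[Be]{Be} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull. Amer. Math. Soc. 29 (1993).
\bibitem[Bi]{Bi} C.~J. Bishop, \emph{Models for the Speiser class}, Proc. London Math. Soc. 114 (2017), 765--797.
\bibitem[BL]{BL} C.~J. Bishop, K.~Lazebnik, \emph{Prescribing the postsingular dynamics of meromorphic functions}, Math. Ann. 375 (2019).
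\bibitem[CMMR]{CMMR} C.~P. Curry, J.~C. Mayer, J.~Meddaugh, J.~T. Rogers, \emph{Any counterexample to Makienko's conjecture is an indecomposable continuum}, Ergodic Theory Dynam. Systems 29 (2009).
\bibitem[CMT]{CMT} C.~P. Curry, J.~C. Mayer, E.~D. Tymchatyn, \emph{Characterizing indecomposable plane continua from their complements}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem[De]{De} R.~L. Devaney, \emph{Knaster-like continua and complex dynamics}, Ergodic Theory Dynam. Systems 13 (1993).
\bibitem[EL]{EL} A.~Eremenko, M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier 42 (1992).
\bibitem[IPRX]{IPRX} J.~Iglesias, A.~Portela, A.~Rovella, J.~Xavier, \emph{Branched coverings of the sphere having a completely invariant continuum with infinitely many Wada lakes}, Topology Appl. 339 (2023).
\bibitem[MRW]{MRW} D.~Mart\'{\i}-Pete, L.~Rempe, J.~Waterman, \emph{Eremenko's conjecture, wandering Lakes of Wada, and maverick points}, J. Amer. Math. Soc. 38 (2025).
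\bibitem[MR]{MR} J.~C. Mayer, J.~T. Rogers, \emph{Indecomposable continua and the Julia sets of polynomials}, Proc. Amer. Math. Soc. 117 (1993), 795--802.
\bibitem[NZC]{NZC} T.~W. Ng, J.~H. Zheng, Y.~Y. Choi, \emph{Residual Julia sets of meromorphic functions}, Math. Proc. Cambridge Philos. Soc. 141 (2006).
\bibitem[PS]{PS} L.~Pardo-Sim\'on, \emph{Splitting hairs with transcendental entire functions}, arXiv:1905.03778.
\bibitem[Re]{Re} L.~Rempe, \emph{Arc-like continua, Julia sets of entire functions, and Eremenko's Conjecture}, arXiv:1610.06278.
\bibitem[RRRS]{RRRS} G.~Rottenfusser, J.~R\"uckert, L.~Rempe, D.~Schleicher, \emph{Dynamic rays of bounded-type entire functions}, Ann. of Math. 173 (2011).
\bibitem[So]{So} D.~E.~K. S\o rensen, \emph{Describing quadratic Cremer point polynomials by parabolic perturbations}, Ergodic Theory Dynam. Systems 18 (1998).
\end{thebibliography}

\end{document}
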